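\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}\def\P{\mathbb P}
\def\X{\mathbb X}\def\I{\mathbb I}\def\1{\mathbf 1}
\def\cL{\mathscr L}\def\cE{\mathscr E}

\title{Admissible random translations of infinitely divisible processes:\\ an energy criterion and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Rosi\'nski's isomorphism theorem allows one to translate an infinitely divisible process by an independent path whose law is absolutely continuous with respect to the L\'evy measure. We replace this hypothesis by an energy condition, which covers infinitely many dependent paths together with a random shift of the Gaussian part, and we prove a converse. Every admissible shift of the underlying noise satisfies the energy condition once the intensity is multiplied by any number greater than $2$. The constant $2$ is optimal. For a L\'evy process this determines all independent translations that are admissible for every convolution power. In the Gaussian case we obtain that Kahane's $\frac12$-exponential moment condition is necessary for subcritical multiplicative chaos.
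\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in T}$ be an infinitely divisible process. A process $Z$ independent of $X$ is an \emph{admissible translation} of $X$ if $\cL(X+Z)\ll\cL(X)$, that is, if for some $g\ge0$ and all measurable $F:\R^T\to\R_+$
\begin{equation}\label{iso}
\E F(X+Z)=\E[F(X)g(X)].
\end{equation}
When $X$ is Gaussian and $Z$ is nonrandom, the Cameron--Martin theorem gives a necessary and sufficient condition for \eqref{iso}. Rosi\'nski \cite[Theorems 4.1, 4.3, 4.4]{R} proved \eqref{iso} whenever the L\'evy measure $\nu$ of $X$ is $\sigma$-finite and $\cL(Z)\ll\nu$, and showed that Dynkin's isomorphism is of this type; further identities were derived in \cite{ER}. His translations add a single point to the Poisson random measure behind $X$, and his condition is sufficient only.

We look for all admissible translations. The noise driving $X$ consists of a Gaussian sequence and a Poisson random measure with intensity $n$, and the convolution power $X^\tau$ is obtained by multiplying the variances and the intensity by $\tau$. A \emph{shift} of the noise is an independent pair $(h,\xi)$ formed by a random sequence and a point process. To its law we attach a number, the $\tau$-\emph{energy}. If $h=0$ and $\xi$ has correlation functions $\rho_k$ with respect to $n$, this number is
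$\sum_{k\ge0}\|\rho_k\|^2_{L^2(n^k)}/(k!\,\tau^k)$.
The energy is called $\sigma$-finite if it becomes finite after an equivalent change of the law of the shift. Our main result, Theorems \ref{t:iso} and \ref{t:conv}, is that for every shift
\begin{equation}\label{main}
\begin{aligned}
\text{$\sigma$-finite $\tau$-energy}\ &\Longrightarrow\ \text{admissibility at intensity $\tau$}\\
&\Longrightarrow\ \text{$\sigma$-finite $\tau'$-energy for all $\tau'>2\tau$}.
\end{aligned}
\end{equation}
The first implication comes with an explicit density and contains Rosi\'nski's theorem and the Cameron--Martin formula. It is a form of the standard second moment method. The second implication is the main contribution. It assumes nothing about moments or the dependence structure of the shift. Neither of the constants $1$ and $2$ in \eqref{main} can be improved, even for the Poisson process. For L\'evy processes, every admissible translation comes from a shift of the noise, so that \eqref{main} applies to an arbitrary independent process $Z$ (Theorem \ref{t:levy}).

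Exact criteria are classical when the translated law is again of L\'evy or Poisson type; see \cite[\S33]{Sato} and \cite{Tak}. For general shifts, the closest earlier work known to us is Gaussian. Shamov \cite{Sh} identified admissible shifts of a Gaussian sequence with subcritical multiplicative chaos. Kahane \cite{K} had conjectured that the chaos with kernel $K$ exists exactly when $e^{K/2}$ is integrable for some equivalent measure, and Sato and Tamashiro \cite{ST} disproved the sufficiency; see \cite[\S1.5]{Sh}. In the direction of necessity, Shamov proved that $K$ has all polynomial moments for an equivalent measure. Corollary \ref{c:kahane} replaces these by the exponential moment that Kahane predicted. We know of no earlier converse of this kind in the presence of a Poissonian part.

The converse rests on a comparison inequality for polynomials of the noise, Proposition \ref{p:comp}. It is proved by semigroup interpolation, a method familiar from hypercontractivity \cite{BE}, and it is combined with Nikishin's factorization theorem, which Shamov also used. The Gaussian endpoint $\tau'=2\tau$ uses Ehrhard's inequality instead. That inequality was applied to lower tails of convex functionals in \cite{PV}, and to moments of multiplicative chaos in \cite{LX}.

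Section \ref{s:energy} introduces shifts and their energy. Section \ref{s:iso} states the isomorphism identity, its converse and the optimality of the constants. Section \ref{s:appl} treats L\'evy processes and Gaussian chaos. All longer proofs are collected in Section \ref{s:proofs}.

\section{Shifts and their energy}\label{s:energy}

\subsection{Definitions and preliminaries}

Fix a measure space $(S,\mathscr S,n)$ and measurable sets $S_m\uparrow S$ with $n(S_m)<\infty$. A measurable subset of some $S_m$ is called \emph{bounded}. Let $\mathbb M$ be the set of at most countable sums of Dirac masses on $S$ that are finite on bounded sets, with the $\sigma$-algebra generated by evaluations. Let $\I$ be $\N$ or a finite, possibly empty, initial segment of $\N$. Put $\X=\R^\I\times\mathbb M$, and denote its points by $z=(h,\eta)$.

For $\tau>0$ the \emph{noise} $\omega^\tau=(\gamma^\tau,N^\tau)\in\X$ consists of i.i.d.\ $N(0,\tau)$ variables $\gamma_i^\tau$, $i\in\I$, and an independent Poisson random measure $N^\tau$ with intensity $\tau n$. Its law is $\pi_\tau$. For $t\in T$ let $b(t)\in\R$, $\sum_ie_i(t)^2<\infty$ and $\int V_t^2\wedge1\,dn<\infty$. Set
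\[
\ell_{t,m}(z)=\sum_{i\le m}e_i(t)h_i+\int_{S_m}V_t\,d\eta
\]
and, with the limit taken in probability,
\begin{equation}\label{rep}
X^\tau_t=\tau b(t)+\lim_{m\to\infty}\Big(\ell_{t,m}(\omega^\tau)-\tau\int_{S_m}V_t\1_{\{|V_t|\le1\}}\,dn\Big).
\end{equation}
Then $X^\tau$ is the $\tau$-th convolution power of $X=X^1$. Every infinitely divisible process with a $\sigma$-finite L\'evy measure and a Gaussian part separable in probability has a version of this form \cite[Proposition 3.1]{R}.

\begin{definition}
A \emph{shift} is a random element $\zeta=(h,\xi)$ of $\X$ independent of the noise. A shift with law $\mu$ is \emph{$\tau$-admissible} if $\mu*\pi_\tau=\cL(\omega^\tau+\zeta)\ll\pi_\tau$. It \emph{generates} the process $Z$ if $\ell_{t,m}(\zeta)\to Z_t$ in probability for every $t\in T$.
\end{definition}

Write $(x)_k=x(x-1)\cdots(x-k+1)$, and let $\eta^{(k)}$ be the $k$-th factorial measure of $\eta$. The letter $\alpha$ denotes a finitely supported multi-index on $\I$. Define Hermite and Charlier polynomials by
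\[
\sum_{k\ge0}H_k(y;\tau)\frac{u^k}{k!}=e^{uy-\tau u^2/2},\qquad
\sum_{k\ge0}C_k(x;\lambda)\frac{u^k}{k!}=(1+u)^xe^{-\lambda u}.
\]
Put $H_\alpha=\prod_iH_{\alpha_i}(\gamma_i^\tau;\tau)$, and let $I_k(f)$ be the multiple integral of a symmetric $f\in L^2(n^k)$ with respect to $N^\tau-\tau n$. We use the Wiener--It\^o decomposition (see \cite{J} and \cite[Chapters 12, 18]{LP}): the spaces $\{H_\alpha I_k(f)\}_f$ are mutually orthogonal, they span $L^2(\pi_\tau)$, and
$\E(H_\alpha I_k(f))^2=\alpha!\,k!\,\tau^{|\alpha|+k}\|f\|^2$.
If $A_1,\dots,A_r$ are disjoint and bounded, $k=|\beta|$, and $f$ is the symmetrization of $\bigotimes_j\1_{A_j}^{\otimes\beta_j}$, then
\begin{equation}\label{charlier}
\int f\,d\eta^{(k)}=\prod_j(\eta(A_j))_{\beta_j},\qquad I_k(f)=\prod_jC_{\beta_j}\big(N^\tau(A_j);\tau n(A_j)\big).
\end{equation}

A \emph{polynomial} on $\X$ is a real polynomial in finitely many \emph{coordinates} $y_i=h_i$, $i\le l$, and $x_j=\eta(A_j)$, $j\le r$, with $A_j$ nonempty, disjoint and bounded. Put $\lambda_j=n(A_j)$. For $P=\sum c_{\alpha\beta}\,y^\alpha\prod_j(x_j)_{\beta_j}$ define
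\[
\widehat P=\sum c_{\alpha\beta}\prod_iH_{\alpha_i}(y_i;\tau)\prod_jC_{\beta_j}(x_j;\tau\lambda_j).
\]
The generating functions give
\begin{equation}\label{mean}
\E\widehat P(\omega^\tau+z)=P(z),\qquad z\in\X.
\end{equation}
In given coordinates $P\mapsto\widehat P$ is a triangular bijection, so $\widehat P$ is the only polynomial satisfying \eqref{mean}. Since two systems of coordinates have a common refinement, $\widehat P$ does not depend on the system used. We obtain a Hilbertian seminorm
\begin{equation}\label{norm}
\|P\|_\tau^2:=\E\widehat P(\omega^\tau)^2=\sum_{\alpha,\beta}c_{\alpha\beta}^2\,\alpha!\,\beta!\,\tau^{|\alpha|+|\beta|}\lambda^\beta .
\end{equation}

\subsection{Energy}

\begin{definition}
Let $\mu$ be a finite measure on $\X$. Suppose that all polynomials are $\mu$-integrable and that there are symmetric functions $\rho_{\alpha,k}$ on $S^k$ (constants for $k=0$) with
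\begin{equation}\label{corr}
\int h^\alpha\,\eta^{(k)}(C)\,\mu(dh,d\eta)=\int_C\rho_{\alpha,k}\,dn^k
\end{equation}
for all $m$ and all measurable $C\subset S_m^k$. The \emph{$\tau$-energy} of $\mu$ is then
\[
\cE_\tau(\mu)=\sum_{\alpha,k}\frac{\|\rho_{\alpha,k}\|^2_{L^2(n^k)}}{\alpha!\,k!\,\tau^{|\alpha|+k}}.
\]
Otherwise $\cE_\tau(\mu)=\infty$. A shift with law $\mu$ has \emph{$\sigma$-finite $\tau$-energy} if $\X$ is covered, up to a $\mu$-null set, by countably many measurable sets $B_j$ with $\cE_\tau(\mu|_{B_j})<\infty$.
\end{definition}

\begin{lemma}\label{l:energy}
For a finite measure $\mu$ on $\X$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cE_\tau(\mu)<\infty$;
\item[\rm(ii)] there is $C$ such that every polynomial $P$ is $\mu$-integrable and $|\int P\,d\mu|\le C\|P\|_\tau$;
\item[\rm(iii)] $\mu*\pi_\tau$ has a density $D_\mu\in L^2(\pi_\tau)$ with respect to $\pi_\tau$.
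\end{itemize}
In this case $\|D_\mu\|_2^2=\cE_\tau(\mu)$ and
\begin{equation}\label{chaos}
D_\mu(\omega^\tau)=\sum_{\alpha,k}\frac{H_\alpha I_k(\rho_{\alpha,k})}{\alpha!\,k!\,\tau^{|\alpha|+k}}\qquad\text{in }L^2.
\end{equation}
\end{lemma}

By (iii), $\cE_\tau^{1/2}$ is monotone and countably subadditive in $\mu$. Hence the sets $B_j$ may be taken disjoint, or increasing. Also, the $\tau$-energy is $\sigma$-finite exactly when $\cE_\tau(\mu')<\infty$ for some probability measure $\mu'\sim\mu$: take $\mu'=\sum c_j\mu|_{B_j}$ with rapidly decreasing $c_j>0$, and conversely $B_j=\{d\mu'/d\mu>1/j\}$.

\begin{example}[Gaussian shifts]\label{e:gauss}
Let $S=\emptyset$ and $\langle h,h'\rangle_m=\sum_{i\le m}h_ih_i'$. On the first $m$ coordinates, $\mu*\pi_\tau$ has the density
\[
L_m(y)=\int\exp\big\{\tau^{-1}\big(\langle y,h\rangle_m-\tfrac12\langle h,h\rangle_m\big)\big\}\,\mu(dh).
\]
These densities form a $\pi_\tau$-martingale. Computing its second moments, we get from Lemma \ref{l:energy}
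\begin{equation}\label{genergy}
\cE_\tau(\mu)=\sup_m\iint e^{\langle h,h'\rangle_m/\tau}\,\mu(dh)\mu(dh').
\end{equation}
For a nonrandom $h$, finiteness is the Cameron--Martin condition $h\in\ell^2$.
\end{example}

\begin{example}[Cox shifts]
Let $h=0$ and let $\xi$ be a Cox process directed by $\vartheta(s)n(ds)$. Then $\rho_{0,k}=\E\vartheta^{\otimes k}$, so the energy equals $\E\exp(\tau^{-1}\int\vartheta\vartheta'\,dn)$, where $\vartheta'$ is an independent copy of $\vartheta$. This may be finite when $\xi$ has infinitely many points.
\end{example}

\section{The isomorphism identity and its converse}\label{s:iso}

\begin{theorem}\label{t:iso}
Let $\zeta$ be a shift with law $\mu$.

{\bf(a)} If $\zeta$ has $\sigma$-finite $\tau$-energy, with disjoint sets $B_j$, then $\zeta$ is $\tau$-admissible. The density of $\mu*\pi_\tau$ is $D=\sum_jD_{\mu|_{B_j}}$, each term being given by \eqref{chaos}.

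{\bf(b)} If $\zeta$ is $\tau$-admissible with density $D$, then it generates a process $Z$, and for every measurable $F:\R^T\to\R_+$
\begin{align}
\E F(X^\tau+Z)&=\E\big[F(X^\tau)\,D(\omega^\tau)\big],\label{iso1}\\
\E\big[F(X^\tau)\1_{\{D(\omega^\tau)>0\}}\big]&=\E\big[F(X^\tau+Z)\,D(\omega^\tau+\zeta)^{-1}\big].\label{iso2}
\end{align}
\end{theorem}

\begin{example}[Rosi\'nski's theorem]
Let $\zeta=(0,\delta_\sigma)$, where $\sigma$ has law $q\,dn$. Take $B_j=\{j-1<\int q\,d\eta\le j\}$ and $q_j=q\1_{\{j-1<q\le j\}}\in L^2(n)$. The only nonzero correlation functions of $\mu|_{B_j}$ are $\rho_{0,0}=\int q_j\,dn$ and $\rho_{0,1}=q_j$. Thus the energy is $\sigma$-finite for every $\tau$, and $D=\tau^{-1}\int q\,dN^\tau$. For $\tau=1$, \eqref{iso1} and \eqref{iso2} are the identities of \cite[Theorem 4.4]{R}. The choice $(S,n)=(\R^T,\nu)$, $V_t(s)=s(t)$ gives \cite[Theorem 4.1]{R}. A nonseparable Gaussian part causes no loss, because both identities persist when a further independent process is added to $X^\tau$.
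\end{example}

The next theorem says that, up to a factor of $2$ in the intensity, Theorem \ref{t:iso}(a) accounts for all admissible shifts.

\begin{theorem}\label{t:conv}
Let $\zeta$ be a $\tau$-admissible shift with density $D$. Then $\zeta$ has $\sigma$-finite $\theta\tau$-energy
\begin{itemize}
\item[\bf(a)] for every $\theta>2$;
\item[\bf(b)] for $\theta=2$, if $\int D\log D\,d\pi_\tau<\infty$;
\item[\bf(c)] for $\theta=2/p$, if $D\in L^p(\pi_\tau)$ and $1<p\le2$;
\item[\bf(d)] for $\theta=2$, if the noise is Gaussian, that is, $S=\emptyset$.
\end{itemize}
\end{theorem}

The sets $B_j$ produced by this theorem restrict the shift alone, so independence from the noise is preserved. A truncation of $D$ would not achieve this. We have not decided whether $\theta=2$ is allowed in (a) when a Poissonian part is present.

The hypotheses of Cameron--Martin and of Rosi\'nski are both insensitive to $\tau$. For shifts with this property the criterion is exact.

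\begin{corollary}\label{c:all}
A shift is $\tau$-admissible for every (respectively, some) $\tau>0$ if and only if its law is equivalent to a probability measure $\mu'$ such that $\cE_\tau(\mu')<\infty$ for every (respectively, some) $\tau>0$.
\end{corollary}

\begin{proof}
Only the necessity in the case ``every'' needs an argument. By Theorem \ref{t:conv} there are sets $B_j$ with $\mu(B_j^c)\le2^{-j}$ and $\cE_{1/j}(\mu|_{B_j})<\infty$. The restriction $\mu_m$ of $\mu$ to $\bigcap_{j\ge m}B_j$ has finite energy for all $\tau$, and $\mu_m\uparrow\mu$. Normalize $\sum_mc_m\mu_m$, where $c_m=2^{-m}(1+\cE_{1/m}(\mu_m))^{-1/2}$.
\end{proof}

Let $\tau_a$ be the infimum of those $\tau$ for which a given shift is $\tau$-admissible, and $\tau_e$ the infimum of those for which its $\tau$-energy is $\sigma$-finite. Both properties are preserved when $\tau$ increases, and the two theorems give
\[
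\tau_a\le\tau_e\le2\tau_a.
\]
Each inequality can be an equality.

\begin{proposition}\label{p:sharp}
Let the noise be a Poisson process on $(0,\infty)$, with $n$ the Lebesgue measure and $\I=\emptyset$.

{\bf(a)} There is a shift with $\tau_a=1$ and $\tau_e=2$, whose density belongs to $L^p(\pi_\tau)$ whenever $1<p\le2$ and $\tau>p$. Hence neither the constant $2$ nor the constant $2/p$ in Theorem \ref{t:conv} can be lowered.

{\bf(b)} There is a shift with $\tau_a=\tau_e=1$.
\end{proposition}

Parts (a)--(c) of Theorem \ref{t:conv} will follow from one inequality. It bounds the value of a polynomial at $z$ by means of a statistic that sees only the noisy version of $z$. For $\theta>1$ put $\psi_\theta(u)=\int_1^uv^{-\theta/2}\,dv$, $u>0$.

\begin{proposition}\label{p:comp}
Let $\theta>1$ and $\tau>0$. For every polynomial $P$ there is a polynomial $g\ge0$ on $\X$ such that $\E g(\omega^\tau)=\|P\|_{\theta\tau}^2$ and
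\begin{equation}\label{comp}
\E\,\psi_\theta\big(1+g(\omega^\tau+z)\big)\ge\psi_\theta\big(1+P(z)^2\big),\qquad z\in\X.
\end{equation}
\end{proposition}

\section{L\'evy processes and Gaussian chaos}\label{s:appl}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process in $\R^d$, regarded as a real process on $\R_+\times\{1,\dots,d\}$. Here $X^\tau$ has the law of $(X_{\tau t})_{t\ge0}$. The L\'evy--It\^o decomposition \cite[\S19]{Sato} is of the form \eqref{rep} with
\[
S=(0,\infty)\times(\R^d\setminus\{0\}),\qquad S_m=(0,m]\times\{|v|>1/m\},\qquad V_t(r,v)=v\1_{\{r\le t\}},
\]
and with $n$ the product of the Lebesgue measure and the L\'evy measure of $X_1$. To define $\gamma$, orthonormalize the coordinates of the Brownian part $G$ at rational times. This gives $\gamma_i=\Theta_i(G)$, where $\Theta_i$ is a finite linear combination of evaluations, and $G_t=\sum_ie_i(t)\gamma_i$. The same $\Theta_i$ and $e_i$ serve for all $\tau$.

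\begin{theorem}\label{t:levy}
Let $X$ be a L\'evy process in $\R^d$ and $Z$ an arbitrary $\R^d$-valued process independent of the noise.

{\bf(a)} If $\cL(X^\tau+Z)\ll\cL(X^\tau)$, then $Z$ is generated by a $\tau$-admissible shift $\zeta_Z$, which is a function of $Z$ and does not depend on $\tau$. In particular, $\zeta_Z$ has $\sigma$-finite $\tau'$-energy for all $\tau'>2\tau$.

{\bf(b)} $\cL(X^\tau+Z)\ll\cL(X^\tau)$ for every (respectively, some) $\tau>0$ if and only if $Z$ is generated by a shift whose law is equivalent to one with finite $\tau$-energy for every (respectively, some) $\tau>0$.
\end{theorem}

\begin{remark}
Theorem \ref{t:conv} holds for the noise of every process \eqref{rep}. The passage from the process back to its noise, made in Theorem \ref{t:levy}, is not possible in general. For instance, let $T$ be one point and $X$ a spectrally positive $\frac32$-stable variable, represented with $S=(0,\infty)$ and $V(s)=s$. Its density is positive on $\R$, so $Z=-1$ is admissible, while every generated translation is nonnegative.
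\end{remark}

We turn to Gaussian noise, in the notation of Example \ref{e:gauss}. By \cite[\S1.4]{Sh}, a subcritical multiplicative chaos with expectation $\mu$ exists precisely when the associated shift $h$ is $1$-admissible. Its covariance kernel is the function $K$ below.

\begin{corollary}\label{c:kahane}
Let $S=\emptyset$ and let $\mu$ be the law of a $1$-admissible shift. Then $K(h,h')=\lim_m\langle h,h'\rangle_m$ exists in $\mu\otimes\mu$-measure, and for some probability measure $\mu'\sim\mu$
\[
\iint e^{K(h,h')/2}\,\mu'(dh)\mu'(dh')<\infty.
\]
\end{corollary}

\begin{proof}
Theorem \ref{t:conv}(d) gives $\mu'\sim\mu$ with $\cE_2(\mu')<\infty$. The terms of the energy with $|\alpha|=2$ show that $\sum_{i,j}(\int h_ih_j\,d\mu')^2<\infty$. Therefore $\langle h,h'\rangle_m$ converges in $L^2(\mu'\otimes\mu')$. Apply Fatou's lemma in \eqref{genergy}.
\end{proof}

The exponent $\frac12$ cannot be raised. The kernel $a\log^+(1/|s-t|)$ on $[0,1]$ has a subcritical chaos for all $a<2$ \cite{K}, while $|s-t|^{-1}$ is not integrable for the square of any measure equivalent to the Lebesgue measure.

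\section{Proofs}\label{s:proofs}

We shall use repeatedly that convergence in probability is preserved under an absolutely continuous change of measure.

\begin{proof}[\bf Proof of Lemma \ref{l:energy}]
(i)$\Rightarrow$(ii). By \eqref{charlier}, $P=\sum h^\alpha\int f_{\alpha,k}\,d\eta^{(k)}$ and $\widehat P(\omega^\tau)=\sum H_\alpha I_k(f_{\alpha,k})$ with symmetric step functions $f_{\alpha,k}$. Thus $\int P\,d\mu=\sum\langle\rho_{\alpha,k},f_{\alpha,k}\rangle$, and the Cauchy--Schwarz inequality gives (ii).

(ii)$\Rightarrow$(iii). By the Riesz theorem and \eqref{mean}, there is $D\in L^2(\pi_\tau)$ with
\[
\int\widehat PD\,d\pi_\tau=\int P\,d\mu=\int\widehat P\,d(\mu*\pi_\tau)
\]
for all $P$. Fubini's theorem applies here because $\widehat P(\omega+z)$ is a finite sum of products of polynomials in $\omega$ and in $z$. So $D\pi_\tau$ and $\mu*\pi_\tau$ assign the same integral to each polynomial. If $L$ is a linear form in finitely many coordinates, summing the even moments gives
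\[
\int\cosh L\,d(\mu*\pi_\tau)\le\|D\|_2\,\|\cosh L\|_2<\infty,
\]
and the same bound holds for $|D|\pi_\tau$. Hence the integrals of $e^{iL}$ against the two measures are given by the same convergent series. Their finite dimensional marginals agree, and so $\mu*\pi_\tau=D\pi_\tau$.

(iii)$\Rightarrow$(i). Polynomials are integrable for $D_\mu\pi_\tau$. By \eqref{mean} they are $\mu$-integrable, and $\int P\,d\mu=\int\widehat PD_\mu\,d\pi_\tau$. Write the Wiener--It\^o expansion of $D_\mu$ in the form \eqref{chaos}, thereby defining symmetric $\rho_{\alpha,k}\in L^2(n^k)$. Taking $P=h^\alpha\eta^{(k)}(C)$, we get \eqref{corr} when $C$ is a product of bounded sets. Both sides of \eqref{corr} are finite signed measures on $S_m^k$, so it holds in general. Parseval's identity gives $\cE_\tau(\mu)=\|D_\mu\|_2^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:iso}]
Part (a) follows from Lemma \ref{l:energy}, since $\mu*\pi_\tau=\sum_j\mu|_{B_j}*\pi_\tau$.

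For (b), write \eqref{rep} as $X_t^\tau=\Xi_t(\omega^\tau)$, where $\Xi_t$ is the limit in $\pi_\tau$-probability of $\ell_{t,m}-a_{t,m}$, with constants $a_{t,m}$. The convergence also holds under $\mu*\pi_\tau$. As $\ell_{t,m}$ is additive,
\[
\ell_{t,m}(\zeta)=\ell_{t,m}(\omega^\tau+\zeta)-\ell_{t,m}(\omega^\tau)\longrightarrow\Xi_t(\omega^\tau+\zeta)-\Xi_t(\omega^\tau)
\]
in probability. Thus $\zeta$ generates a process $Z$, and $X_t^\tau+Z_t=\Xi_t(\omega^\tau+\zeta)$ a.s. Since $F$ depends on countably many coordinates, we obtain \eqref{iso1} and \eqref{iso2} by integrating $F(\Xi)$ and $F(\Xi)D^{-1}\1_{\{D>0\}}$ against $\mu*\pi_\tau=D\pi_\tau$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:comp}]
Write $\psi=\psi_\theta$ and
\[
\kappa=\frac{\theta+2}3,\qquad\delta=\frac{2(\theta-1)}3,\qquad\text{so that}\quad\kappa>1,\quad\kappa+\delta=\theta,\quad\delta=2\kappa-2.
\]

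\emph{Step 1. If $a\in\R$ and $b\ge a^2$, then}
\begin{equation}\label{scalar}
\psi(1+2a+\kappa b)-2a+\delta b\ge0.
\end{equation}
The left side increases with $b$, so let $b=a^2$. Put $q=1+2a+\kappa a^2>0$ and call the left side $f(a)$. Then $f(0)=0$ and
\[
\tfrac12f'(a)=(1+\kappa a)q^{-\theta/2}-(1-\delta a).
\]
This is negative for $a\le-1/\kappa$ and positive for $a\ge1/\delta$. Between these points it has the sign of
$m(a)=\log(1+\kappa a)-\log(1-\delta a)-\frac\theta2\log q$. We have $m(0)=0$ and
\[
m'(a)=\theta\,\frac{q-(1+\kappa a)^2(1-\delta a)}{(1+\kappa a)(1-\delta a)q}
=\frac{\theta\kappa\delta\,a^2\,(\frac32+\kappa a)}{(1+\kappa a)(1-\delta a)q}\ge0.
\]
Hence $af'(a)\ge0$ for all $a$, which proves \eqref{scalar}.

\medskip
\emph{Step 2. Construction of $g$.}
Fix coordinates for $P$, and identify $z$ with $(y,x)\in\R^l\times\N_0^r$. Let $\mathscr V$ be the space of polynomials in these coordinates of degree at most $\deg P$. The derivatives $\partial_i$ in $y_i$ and the forward differences $\Delta_j$ in $x_j$ are commuting nilpotent operators on $\mathscr V$. For an operator $R$ on $\mathscr V$ write $R'=R\otimes1$ and $R''=1\otimes R$. On $\mathscr V\otimes\mathscr V$ define
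\begin{align*}
T_j&=1+\Delta_j'+\Delta_j''+\kappa\Delta_j'\Delta_j'',\\
\Lambda&=\sum_j\lambda_j\big(\delta\Delta_j'\Delta_j''-\Delta_j'-\Delta_j''\big)
+\sum_i\big((\theta-1)\partial_i'\partial_i''-\tfrac12(\partial_i')^2-\tfrac12(\partial_i'')^2\big),\\
\Gamma_{s,z}&=e^{s\Lambda}\prod_jT_j^{x_j}\prod_ie^{y_i(\partial_i'+\partial_i'')},\qquad s\ge0.
\end{align*}
All factors commute. By nilpotency all series terminate, and $\Gamma_{s,z}$ depends polynomially on $(s,y,x)$. Let $\mathrm{ev}$ be the linear functional with $\mathrm{ev}(Q_1\otimes Q_2)=Q_1(0)Q_2(0)$, and put
\[
[Q_1,Q_2]_{s,z}=\mathrm{ev}\,\Gamma_{s,z}(Q_1\otimes Q_2),\qquad g_s(z)=[P,P]_{s,z}.
\]

Let $\mathscr K$ be the convex cone generated by the operators $R\otimes R$. It is closed under products. We have
\begin{gather*}
T_j=(1+\Delta_j)\otimes(1+\Delta_j)+(\kappa-1)\Delta_j\otimes\Delta_j,\\
e^{s\Lambda}=(R_s\otimes R_s)\exp\Big\{s\delta\sum_j\lambda_j\Delta_j\otimes\Delta_j+s(\theta-1)\sum_i\partial_i\otimes\partial_i\Big\},
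\end{gather*}
where $R_s=\exp\{-s\sum\lambda_j\Delta_j-\frac s2\sum\partial_i^2\}$. Therefore $\Gamma_{s,z}\in\mathscr K$, and the bilinear form $[\cdot,\cdot]_{s,z}$ is symmetric and nonnegative definite. Moreover, $\Gamma_{0,z}-U\otimes U\in\mathscr K$, where $U=\prod(1+\Delta_j)^{x_j}\prod e^{y_i\partial_i}$ is translation by $z$. Consequently
\begin{equation}\label{start}
g_s\ge0,\qquad g_0(z)\ge P(z)^2.
\end{equation}
We take $g=g_\tau$.

\medskip
\emph{Step 3. The mean of $g$.}
The Poisson and Gaussian generating functions give
\begin{align*}
\E\Gamma_{\tau,\omega^\tau}&=\exp\Big\{\tau\Lambda+\tau\sum_j\lambda_j(T_j-1)+\frac\tau2\sum_i(\partial_i'+\partial_i'')^2\Big\}\\
&=\exp\Big\{\theta\tau\Big(\sum_j\lambda_j\Delta_j'\Delta_j''+\sum_i\partial_i'\partial_i''\Big)\Big\}.
\end{align*}
Since $\partial^\alpha\Delta^\beta P(0)=\alpha!\,\beta!\,c_{\alpha\beta}$, comparison with \eqref{norm} shows that $\E g(\omega^\tau)=\|P\|^2_{\theta\tau}$.

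\medskip
\emph{Step 4. Proof of \eqref{comp}.}
The coordinates of $\omega^s$ have the law at time $s$ of a L\'evy process with generator $\mathscr A=\frac12\sum\partial_i^2+\sum\lambda_j\Delta_j$. Put $u(s,z)=1+g_s(z)$. We claim that $(\partial_s+\mathscr A)\psi(u)\ge0$. Fix $(s,z)$ and drop it from the brackets. The definition of $\Gamma_{s,z}$ gives
\begin{align*}
\partial_su&=\sum_j\lambda_j\big(\delta[\Delta_jP,\Delta_jP]-2[P,\Delta_jP]\big)+\sum_i\big((\theta-1)[\partial_iP,\partial_iP]-[P,\partial_i^2P]\big),\\
\Delta_ju&=2[P,\Delta_jP]+\kappa[\Delta_jP,\Delta_jP],\\
\partial_iu&=2[P,\partial_iP],\qquad\partial_i^2u=2[P,\partial_i^2P]+2[\partial_iP,\partial_iP].
\end{align*}
Set $a_j=[P,\Delta_jP]/u$ and $b_j=[\Delta_jP,\Delta_jP]/u$. Using $\psi'(u)=u^{-\theta/2}$ and $\psi(uv)-\psi(u)=u^{1-\theta/2}\psi(v)$, we obtain
\begin{align*}
(\partial_s+\mathscr A)\psi(u)
={}&u^{1-\theta/2}\sum_j\lambda_j\big\{\psi(1+2a_j+\kappa b_j)-2a_j+\delta b_j\big\}\\
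&+\theta u^{-\theta/2}\sum_i\Big\{[\partial_iP,\partial_iP]-\frac{[P,\partial_iP]^2}{u}\Big\}.
\end{align*}
Since $[P,P]\le u$, the Cauchy--Schwarz inequality shows that $b_j\ge a_j^2$ and that the second sum is nonnegative. The first sum is nonnegative by Step 1, and the claim follows.

As $u\ge1$ is a polynomial, $\psi(u)$ and its derivatives have polynomial growth. Dynkin's formula thus gives $\E\psi(u(\tau,z+\omega^\tau))\ge\psi(u(0,z))$. Together with \eqref{start}, this is \eqref{comp}.
\end{proof}

We need Nikishin's theorem in the following form (see \cite[III.H]{W} or the appendix of \cite{Sh}). \emph{Let $\mathscr H$ be a Hilbert space, $\mu$ a probability measure and $A:\mathscr H\to L^0(\mu)$ a continuous linear map. For every $\varepsilon>0$ there are a set $B$ with $\mu(B)>1-\varepsilon$ and a constant $C$ such that $\mu(B\cap\{|Af|>R\})\le C\|f\|^2R^{-2}$ for all $f\in\mathscr H$ and $R>0$.}

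\begin{proof}[\bf Proof of Theorem \ref{t:conv}(a)--(c)]
The case $p=2$ of (c) is Lemma \ref{l:energy}. In the other cases $\theta>1$, and we first show that
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_{\|P\|_{\theta\tau}\le1}\mu\{|P|>R\}=0.
\end{equation}
Let $\|P\|_{\theta\tau}\le1$ and take $g$ from Proposition \ref{p:comp}, so that $\int(1+g)\,d\pi_\tau\le2$.

(a) With $c=\theta/2-1>0$, inequality \eqref{comp} reads
\[
\E\big(1+g(\omega^\tau+z)\big)^{-c}\le\big(1+P(z)^2\big)^{-c}.
\]
If $|P(z)|>R\ge2^{1/c}$, Markov's inequality gives $\P(1+g(\omega^\tau+z)\le R)\le R^cR^{-2c}\le\frac12$. Hence
\[
\mu\{|P|>R\}\le2\,\P\big(1+g(\omega^\tau+\zeta)>R\big)=2\int_{\{1+g>R\}}D\,d\pi_\tau .
\]
The domain of integration has $\pi_\tau$-measure at most $2/R$, and $D$ is a fixed integrable function. This proves \eqref{tight}.

(b) Here $\psi_2=\log$. By \eqref{comp} and the entropy inequality,
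\[
\int\log(1+P^2)\,d\mu\le\int D\log(1+g)\,d\pi_\tau\le\int D\log D\,d\pi_\tau+\log2.
\]

(c) With $c=1-\theta/2=1-1/p>0$, \eqref{comp} and H\"older's inequality give
\[
\int(1+P^2)^c\,d\mu\le\int D(1+g)^c\,d\pi_\tau\le2^c\|D\|_p.
\]
So \eqref{tight} holds in all three cases.

By \eqref{tight} and homogeneity, $\|P\|_{\theta\tau}=0$ implies $P=0$ $\mu$-a.e., and $P\mapsto P$ extends to a continuous linear map from the Hilbert completion of the polynomials into $L^0(\mu)$. Nikishin's theorem provides sets $B_j$ with $\mu(B_j)\to1$ on which a weak $L^2$ bound holds. Integrating that bound, we get $\int_{B_j}|P|\,d\mu\le C_j\|P\|_{\theta\tau}$ for all $P$. By Lemma \ref{l:energy}, $\cE_{\theta\tau}(\mu|_{B_j})<\infty$.
\end{proof}

Part (d) requires a lemma. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $\varepsilon_0=1-\Phi(1)<0.16$.

\begin{lemma}\label{l:ehr}
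Let $\gamma$ be standard Gaussian in $\R^m$ and let $\phi:\R^m\to\R$ be convex, with $\E e^{\phi(\gamma)}=1$. Suppose that $b\ge2$, $a+b>0$ and
\[
\P(\phi(\gamma)\le-b)\ge1-\varepsilon_0,\qquad\E\big[e^{\phi(\gamma)}\1_{\{\phi(\gamma)>a\}}\big]\le\varepsilon_0.
\]
Then $a\ge b+\sqrt b-2$.
\end{lemma}

\begin{proof}
Ehrhard's inequality \cite{E} states that $\Phi^{-1}(\P(\gamma\in A))$ is concave under Minkowski combinations of nonempty convex sets $A$. Applied to sublevel sets of $\phi$, it shows that the nondecreasing function
\[
f(x)=\inf\{r:\P(\phi(\gamma)\le r)\ge\Phi(x)\}
\]
is convex. The variable $f(\gamma_1)$ has the law of $\phi(\gamma)$, and $f(1)\le-b$. In particular $f$ is not constant, so there is $x_1>1$ with $f(x_1)=a$ and $f>a$ on $(x_1,\infty)$.

Let $\ell$ be the affine function with $\ell(1)=-b$ and $\ell(x_1)=a$, and let $s>0$ be its slope. By convexity, $f\le\ell$ on $[1,x_1]$ and $f\ge\ell$ on $[x_1,\infty)$. Also $e^{\ell(x)}\varphi(x)=M\varphi(x-s)$, where $\log M=s^2/2-s-b$. Therefore
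\[
M\big(1-\Phi(x_1-s)\big)\le\int_{x_1}^\infty e^f\varphi\le\varepsilon_0<\tfrac12,\qquad
M\Phi(x_1-s)\ge\int_1^{x_1}e^f\varphi\ge1-\varepsilon_0-e^{-b}>\tfrac12.
\]
It follows that $x_1>s$ and $M>\frac12$. The latter gives $s^2-2s\ge2(b-\log2)\ge b$, so $s\ge\sqrt b$. Finally,
\[
a+b=s(x_1-1)\ge s^2-s\ge2(b-\log2)+s\ge2b-2+\sqrt b.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:conv}(d)]
By scaling we may take $\tau=1$. The martingale $L_m$ of Example \ref{e:gauss} is nonnegative, so $L^*=\sup_mL_m$ is finite $\pi_1$-a.s., and hence $\mu*\pi_1$-a.s. Therefore the sets
\[
B_R=\{h:\P(L^*(\gamma+h)\le R)\ge1-\varepsilon_0\},\qquad R\in\N,
\]
increase to a set of full $\mu$-measure.

Fix $R$, $m$, $h\in B_R$ and $u\ge8$. Let $B=\{h'\in B_R:\langle h,h'\rangle_m\ge u\}$, and suppose that $\mu(B)=e^{-v}>0$. The function
\[
\phi(y)=v+\log\int_B\exp\big\{\langle y,h'\rangle_m-\tfrac12\langle h',h'\rangle_m\big\}\,\mu(dh')
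\]
is finite and convex on $\R^m$. Moreover $\phi\le v+\log L^*$, and $e^\phi$ is the density of the first $m$ coordinates of $\gamma+h'$ when $h'$ has law $e^v\mu|_B$. Put $a=v+\log R$ and $b=u-a$. Since $B\subset B_R$,
\[
\E\big[e^{\phi(\gamma)}\1_{\{\phi(\gamma)>a\}}\big]=e^v\int_B\P\big(\phi(\gamma+h')>a\big)\,\mu(dh')\le\varepsilon_0.
\]
Since $\phi(y+h)\ge\phi(y)+u$ and $h\in B_R$, we also have $\P(\phi(\gamma)\le-b)\ge1-\varepsilon_0$.

If $b\ge u/4$, then $b\ge2$, and Lemma \ref{l:ehr} gives $u=a+b\ge2b+\sqrt u/2-2$. So $b\le u/2-\sqrt u/4+1$, and this bound is obvious if $b<u/4$. Thus
\[
\mu\{h'\in B_R:\langle h,h'\rangle_m\ge u\}=Re^{b-u}\le eR\,e^{-u/2-\sqrt u/4},\qquad u\ge8.
\]
It follows that $\int_{B_R}e^{\langle h,h'\rangle_m/2}\mu(dh')$ is bounded uniformly in $m$ and $h\in B_R$. By \eqref{genergy}, $\cE_2(\mu|_{B_R})<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:sharp}]
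Cut $(0,\infty)$ into consecutive blocks, the $j$-th of which consists of $M_j$ intervals $A_{j,i}$ of length $\lambda_j\ge1$. Independently for each $j$, choose one of these intervals uniformly and put $k_j$ independent uniform points in it. Let $\xi$ be the resulting point process. On the $j$-th block, the density of $N^\tau+\xi$ with respect to $N^\tau$ is
\[
D_j=\frac1{M_j}\sum_i\frac{(N^\tau(A_{j,i}))_{k_j}}{(\tau\lambda_j)^{k_j}}.
\]
For $1<p\le2$, $\E D_j^p$ is the mean of $D_j^{p-1}$ under the shifted law. Separate the chosen interval from the others, and use the subadditivity and concavity of $x^{p-1}$. This gives
\[
\E D_j^p\le1+r_j,\qquad r_j=M_j^{1-p}\,\E\Big(\frac{(W_j+k_j)_{k_j}}{(\tau\lambda_j)^{k_j}}\Big)^{p-1},
\]
where $W_j$ is Poisson with mean $\tau\lambda_j$. If $\sum r_j<\infty$, the martingale $D_1\cdots D_j$ is bounded in $L^p$. Then $\xi$ is $\tau$-admissible with a density in $L^p$.

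(a) Take $k_j=2j^2$, $\lambda_j=2j^3$ and $M_j=\lceil e^j\rceil$. Apply $x\le e^{x-1}$ to each factor $(W_j+i)/(\tau\lambda_j)$, $i\le k_j$. With $w=(p-1)k_j/(\tau\lambda_j)=O(1/j)$, we obtain
\begin{align*}
\log r_j&\le-(p-1)j+(p-1)\frac{k_j(k_j+1)}{2\tau\lambda_j}+\tau\lambda_j(e^w-1-w)\\
&=(p-1)\Big(\frac p\tau-1\Big)j+O(1).
\end{align*}
So the density is in $L^p$ when $\tau>p$. In particular $\tau_a\le1$ and $\tau_e\le2$.

The polynomial $P_j(\eta)=\sum_i(\eta(A_{j,i}))_j$ is $\mu$-a.s.\ equal to $(k_j)_j\ge\frac34k_j^j$, while $\|P_j\|_\tau^2=M_j\,j!\,(\tau\lambda_j)^j$. By Stirling's formula,
\[
\frac{((k_j)_j)^2}{\|P_j\|_\tau^2}\ge\frac9{16}\,\frac{(2j/\tau)^j}{M_j\,j!}\ge\frac c{\sqrt j}\Big(\frac2\tau\Big)^j
\]
with a constant $c>0$. For $\tau<2$, condition (ii) of Lemma \ref{l:energy} therefore fails for $\mu|_B$ whenever $\mu(B)>0$. Hence $\tau_e=2$, and $\tau_a=1$ by Theorem \ref{t:conv}.

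(b) Take $k_j=j$, $\lambda_j=1$, $M_j=j!$ and $p=2$. Vandermonde's identity gives
\[
\E(W_j+j)_j=j!\sum_{i\le j}\binom ji\frac{\tau^i}{i!}\le j!\,e^{2\sqrt{j\tau}}.
\]
Thus $r_j\le\tau^{-j}e^{2\sqrt{j\tau}}$, and the energy is finite for $\tau>1$. On the other hand, the probability that $N^\tau$ has at least $j$ points in some interval of the $j$-th block is at most $M_j\tau^j/j!=\tau^j$. For $\tau<1$ this happens for finitely many $j$ only, whereas for $N^\tau+\xi$ it happens for every $j$. So $\tau_a=\tau_e=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:levy}]
(a) Write $X$ for $X^\tau$, taken c\`adl\`ag, and $(\gamma,N)$ for its noise. The restrictions of c\`adl\`ag paths to $\mathbb Q_+$ form a measurable linear subspace of $(\R^d)^{\mathbb Q_+}$. It carries the law of $X$, hence that of $X+Z$, and hence that of $Z$. For fixed $t$, $X_q\to X_t$ a.s.\ as $q\downarrow t$ along rationals. The same then holds for $X+Z$, and so for $Z$. Thus $Z$ has a c\`adl\`ag modification, which we use from now on.

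For a c\`adl\`ag path $x$ let $J(x)\in\mathbb M$ be the measure with an atom at $(r,x_r-x_{r-})$ for each jump time $r$. Then $J(X)=N$. Put $\xi=J(Z)$. As $X$ has no fixed jump times and is independent of $Z$, the two processes have no common jump time a.s. Therefore $J(X+Z)=N+\xi$.

By the L\'evy--It\^o decomposition there are constants $a_{t,m}$ such that the functionals
\[
R_{t,m}(x)=x_t-\int_{S_m}V_t\,dJ(x)+a_{t,m}
\]
converge in $\cL(X)$-probability to a measurable functional $R_t$, with $R_t(X)=G_t$ the Brownian part of $X$. They converge to $R_t$ in $\cL(X+Z)$-probability too. Subtracting, we see that
\begin{equation}\label{U}
U_t:=\lim_{m\to\infty}\Big(Z_t-\int_{S_m}V_t\,d\xi\Big)
\end{equation}
exists in probability, and that $R_t(X+Z)=G_t+U_t$ a.s.

Set $h_i=\Theta_i(U)$ and $\zeta_Z=(h,\xi)$. This is a function of $Z$ whose definition does not involve $\tau$. The measurable map $\Psi(x)=\big((\Theta_i(R(x)))_{i\in\I},J(x)\big)$ satisfies
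\[
\Psi(X)=\omega^\tau,\qquad\Psi(X+Z)=\omega^\tau+\zeta_Z\qquad\text{a.s.}
\]
Hence $\zeta_Z$ is $\tau$-admissible. Next, $R_t-\sum_{i\le m}e_i(t)\Theta_i(R)\to0$ in probability under $\cL(X)$, and so under $\cL(X+Z)$. Subtracting again gives $\sum_{i\le m}e_i(t)h_i\to U_t$ in probability. In view of \eqref{U}, $\zeta_Z$ generates $Z$. The assertion on the energy is Theorem \ref{t:conv}(a).

(b) Sufficiency follows from Theorem \ref{t:iso}. Necessity follows from part (a) and Corollary \ref{c:all}.
\end{proof}

\end{document}
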